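\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\allowdisplaybreaks

\keywords{$Q$-curvature, Paneitz operator, positive energy theorem, $h$-principle}
\subjclass[2020]{53C18, 53C21, 58J05}

\begin{document}
\title[Non-rigidity for $Q$-curvature]{On the non-rigidity of Euclidean three-space for $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

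\begin{abstract}
Let $(M^3,g)$ be a smooth Riemannian three-manifold. We prove that the $Q$-curvature of $g$ can be strictly increased inside any coordinate ball without changing the metric outside it. In particular, $\R^3$ carries a metric which is Euclidean outside a ball and has $Q>0$ inside. This gives a negative answer, in dimension three, to the global rigidity question of Lin--Yuan (2016, Calc.\ Var.), and shows that the Yamabe hypothesis in the positive energy theorem of Avalos--Laurain--Lira (2022, Calc.\ Var.) cannot be dropped. We also prove an $h$-principle: whether or not $M$ is compact, $g$ can be approximated, at the level of distances, by uniformly bi-Lipschitz metrics whose $Q$-curvature is any given smooth function. Consequently, every smooth function on an open three-manifold is the $Q$-curvature of a complete metric.
\end{abstract}
\maketitle

\section{Introduction}

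Scalar curvature is easy to decrease and hard to increase. In dimension at least three, Lohkamp \cite{Lo3} showed that it can be lowered on any open set by a uniformly small change of the metric supported near that set. In the opposite direction, the positive mass theorem of Schoen and Yau \cite{SY} implies that a metric on $\R^3$ with scalar curvature $R_g\ge0$ which is Euclidean outside a compact set must be flat.

This paper concerns the same rigidity problem for the fourth order analogue of scalar curvature. On a three-manifold $(M,g)$, put $J_g:=R_g/4$ and $A_g:=\Ric_g-J_gg$. Branson's $Q$-curvature and the Paneitz operator are
\begin{align}
Q_g&=-\Delta_gJ_g-2|A_g|_g^2+\frac32J_g^2,\label{eq:Q}\\
P_gu&=\Delta_g^2u+\Div_g\bigl(4A_g(\nabla u)-J_g\nabla u\bigr)-\frac12Q_gu.\label{eq:P}
\end{align}
For a smooth function $u>0$ they transform by
\begin{equation}\label{eq:conf}
P_{u^{-4}g}\varphi=u^7P_g(u\varphi),\qquad Q_{u^{-4}g}=-2u^7P_gu.
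\end{equation}
We refer to Hang and Yang \cite{HY1,HY2} for these formulas and for the analysis of $P_g$ in a fixed conformal class. The problem is the following.
\begin{quote}
\emph{Let $g$ be a metric on $\R^3$ which is Euclidean outside a compact set and satisfies $Q_g\ge0$. Must $g$ be flat?}
\end{quote}

The known partial results all point to a positive answer. Lin and Yuan \cite{LY} proved that a metric with $Q_g\ge0$ which is $C^2$-close to a flat metric on a closed manifold is flat. They reached the same conclusion without closeness for locally conformally flat metrics on $T^n$, for all metrics on $T^4$, and for metrics of constant scalar curvature on $T^3$. In \cite[Section 5]{LY} they asked whether rigidity holds globally. A compactly supported perturbation of Euclidean space can be placed in a large flat torus, so the problem above is the most basic case of their question. Case, Lin and Yuan \cite{CLY} later extended the local theorem to a class of conformally variational invariants.

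A second line of work comes from fourth order gravity. Avalos, Laurain and Lira \cite{ALL} considered asymptotically Euclidean manifolds with $Q_g\ge0$, $Q_g\in L^1$ and positive Yamabe invariant. They proved that the fourth order energy is nonnegative and vanishes only for Euclidean space. In dimension three this energy always vanishes, so every such manifold is flat (see also \cite{ALM}). The answer to the problem is therefore yes when the Yamabe invariant is positive.

Our first result shows that in general the answer is no, and that no three-dimensional metric is rigid in this sense. Manifolds are connected and have no boundary unless we say otherwise. A \emph{coordinate ball} is the open unit ball of a chart whose image contains the closed unit ball.

\begin{theorem}\label{thm:island}
Let $(M,g)$ be a smooth Riemannian three-manifold and let $B\subset M$ be a coordinate ball. There is a smooth metric $\tilde g$ on $M$ such that
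$$\tilde g=g\ \text{ on }M\setminus B,\qquad Q_{\tilde g}>Q_g\ \text{ on }B.$$
In particular, $\R^3$ carries a smooth metric which is Euclidean on $\{|x|\ge1\}$ and has positive $Q$-curvature on $\{|x|<1\}$.
\end{theorem}

Hence the Yamabe hypothesis in \cite{ALL} cannot be removed in dimension three, even for metrics which are exactly Euclidean near infinity. Theorem \ref{thm:island} applies equally to the round sphere and to hyperbolic space.

We deduce it from a relative $h$-principle. Say that two metrics are \emph{$\ve$-close} on a set if $(1+\ve)^{-1}g\le\tilde g\le(1+\ve)g$ there. Let $\Lambda$ be the absolute constant fixed in Section \ref{sec:proof}. We call a smooth metric $\tilde g$ an \emph{$\ve$-approximation} of $g$ if
\begin{itemize}
\item $\Lambda^{-1}g\le\tilde g\le\Lambda g$ on $M$, and
\item $\tilde g$ is $\ve$-close to $g$ outside a locally finite family of disjoint closed geodesic balls of $g$ whose radii have sum less than $\ve$.
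\end{itemize}

\begin{theorem}\label{thm:relative}
Let $(M,g)$ be a smooth Riemannian three-manifold, let $f\in C^0(M)$, and let $\Omega\subset M$ be an open set with $Q_g>f$ on $M\setminus\Omega$. For every $\ve>0$ there is an $\ve$-approximation $\tilde g$ of $g$ such that $\tilde g=g$ on $M\setminus\Omega$ and $Q_{\tilde g}>f$ on $M$.
\end{theorem}

When $\Omega=M$, the inequality can be replaced by an equation.

\begin{theorem}\label{thm:exact}
Let $(M,g)$ be a smooth Riemannian three-manifold, compact or not, and let $f\in C^\infty(M)$. For every $\ve>0$ there is an $\ve$-approximation $\tilde g$ of $g$ with $Q_{\tilde g}=f$.
\end{theorem}

Thus $Q$-curvature places no restriction on the large scale geometry of a three-manifold.

\begin{corollary}\label{cor}
Let $(M,g)$ be a complete Riemannian three-manifold and $f\in C^\infty(M)$. There are complete metrics $g_j$ with $Q_{g_j}=f$ and $\Lambda^{-1}g\le g_j\le\Lambda g$ such that $d_{g_j}\to d_g$ uniformly on bounded sets. In particular, every smooth function on an open three-manifold is the $Q$-curvature of a complete metric.
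\end{corollary}

The general scheme is to build one local model and then spread small copies of it over the manifold. It is due to Lohkamp \cite{Lo1,Lo2}, who used it for negative Ricci curvature. Starting from a hyperbolic manifold and repairing the metric near a link goes back to Gao and Yau \cite{GY} and Brooks \cite{Br}. The main difficulty here is the repair. Hyperbolic metrics have $Q=15/8>0$, but to obtain a model on $\R^3$ we must close up a cusp along a short curve, beyond the reach of the Gromov--Thurston $2\pi$ theorem \cite{BH}. We do this using the linearity of the condition $P_gu<0$, which lets us add functions together and work with conformal factors that vanish along a curve. To lower the $Q$-curvature we use corrugations in the spirit of Nash \cite{Na}. Their averaged effect is similar to the high frequency backreaction of general relativity \cite{Bu}.

The paper is arranged as follows. Section \ref{sec:paneitz} collects facts about the Paneitz operator. Section \ref{sec:cusp} constructs the filling of a cusp. In Section \ref{sec:raise} we turn it into an asymptotically flat metric with $Q>0$ and use that metric to remove point singularities. Section \ref{sec:lower} shows how to lower the $Q$-curvature to a prescribed function. The results above are proved in Section \ref{sec:proof}.

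\section{The Paneitz operator revisited}\label{sec:paneitz}

Throughout, $\chi:\R\to[0,1]$ is a fixed smooth function which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For compactly supported $\varphi$, integration by parts in \eqref{eq:P} gives
\begin{equation}\label{eq:form}
\begin{split}
\int_M\varphi P_gu\,\ud\mu_g=\int_M\Bigl(&\Delta u\,\Delta\varphi-4A(\nabla u,\nabla\varphi)+J\langle\nabla u,\nabla\varphi\rangle\\
&+\tfrac12J\Delta(u\varphi)+\bigl(|A|^2-\tfrac34J^2\bigr)u\varphi\Bigr)\ud\mu_g.
\end{split}
\end{equation}

Consider a product $g_\Sigma+\ud y^2$, where the surface $\Sigma$ has Gauss curvature $K$. Then $J=K/2$ and $A=\frac K2(g_\Sigma-\ud y^2)$, so $Q=-\frac12\Delta K-\frac98K^2$. For $u$ independent of $y$ we get
$$Pu=\Delta^2u+\tfrac32\Div(K\nabla u)+\bigl(\tfrac14\Delta K+\tfrac9{16}K^2\bigr)u.$$
If $g_\Sigma=\ud t^2+h(t)^2\ud\theta^2$ and $u=u(t)$, this is the ordinary differential operator
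\begin{equation}\label{eq:Ph}
P_hu:=\Bigl(\Delta+\frac K4\Bigr)^2u+\frac{(hKu')'}{h}+\frac{K^2}2u,\qquad \Delta u=\frac{(hu')'}h,\quad K=-\frac{h''}h.
\end{equation}
It is unchanged when $h$ is multiplied by a constant, and an affine change of $t$ multiplies it by a positive constant. Where $h$ is constant, $P_hu=u''''$.

We also need to solve $P_gu=\omega$ approximately on an arbitrary three-manifold $M$. Fix a locally finite cover by coordinate balls $U_k$, $k\ge1$, and a partition of unity $\varphi_k\in C_c^\infty(U_k)$. For a real distribution $\omega\in H^{-2}_{\loc}(M)$, let $\|\omega\|_k$ be the $H^{-2}(\R^3)$ norm of $\varphi_k\omega$ in the chart of $U_k$. Given numbers $\beta_k>0$, set
$$\mathcal B:=\{\omega\in H^{-2}_{\loc}(M):\|\omega\|_k\le\beta_k\text{ for all }k\}.$$
This set is convex. It is compact and metrizable in the weak topology, which is the topology we use on it.

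\begin{lemma}\label{lem:parametrix}
Let $\mathcal O\subset M\times M$ be a neighborhood of the diagonal. There are properly supported continuous linear operators $G:H^{-2}_{\loc}\to H^2_{\loc}$ and $S:H^{-2}_{\loc}\to C^\infty$ such that
$$P_gG=I+S$$
and the kernel of $G$ is supported in $\mathcal O$. For each continuous $\eta:M\to(0,\infty)$, the numbers $\beta_k$ can be chosen so that
$$|G\omega|+|S\omega|<\eta\qquad\text{for all }\omega\in\mathcal B.$$
The maps $G,S:\mathcal B\to C^0(M)$ are continuous for locally uniform convergence.
\end{lemma}

\begin{proof}
An elliptic operator of order four has a properly supported pseudodifferential parametrix of order $-4$ \cite[Theorem 18.1.24]{Ho}. We take its real part. Its kernel is smooth off the diagonal, so we may cut it off inside $\mathcal O$.

In dimension three, $H^2_{\loc}$ embeds compactly in $C^0$. This gives the last statement. It also gives $|G(\varphi_k\omega)|+|S(\varphi_k\omega)|\le C_k\|\omega\|_k$, and the left side is supported in a compact set depending only on $k$. Choose $\beta_k$ so that $C_k\beta_k<2^{-k}\eta$ on that set, and sum over $k$.
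\end{proof}

\section{Filling a hyperbolic cusp}\label{sec:cusp}

If $h$ is constant and $u=\sqrt{L-t}$, then $u^{-4}(\ud t^2+h^2\ud\theta^2+\ud y^2)$ is hyperbolic. We first show that any positive solution of $P_hu=0$ can be steered into this form.

\begin{lemma}\label{lem:exit}
Let $h,u$ be smooth and positive near $t_0$, with $P_hu=0$. There are numbers $t_0<T<L$, a smooth positive function $\tilde h$ which equals $h$ for $t\le t_0$ and is constant on $[T,L)$, and a neighborhood $\mathcal U$ of the $3$-jet of $u$ at $t_0$, with the following property.

Every solution of $P_hv=0$ on an interval ending at $t_0$, whose $3$-jet at $t_0$ lies in $\mathcal U$, has a smooth extension $\tilde v$ such that
$$\tilde v>0\ \text{ and }\ P_{\tilde h}\tilde v\le0\ \text{ on }[t_0,L),\qquad \tilde v=c\sqrt{L-t}\ \text{ on }[T,L)$$
for some $c>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: making $h$ constant.} For small $\delta>0$, define $\tilde h$ by $\tilde h(t_0)=h(t_0)$ and $\tilde h'=\chi((t-t_0)/\delta)h'$. It is constant for $t\ge t_1:=t_0+2\delta$. On $[t_0,t_1]$ we have $\tilde h=h(t_0)+O(\delta)$, and its curvature satisfies $|K|\le C/\delta$.

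Continue $u$ as a solution of $P_{\tilde h}u=0$, and put
$$u_1=\tilde hu',\qquad u_2=\Delta u+\tfrac14Ku,\qquad u_3=\tilde h(u_2'+Ku').$$
By \eqref{eq:Ph},
\begin{align*}
u'&=u_1/\tilde h,& u_1'&=\tilde h\bigl(u_2-\tfrac14Ku\bigr),\\
u_2'&=(u_3-Ku_1)/\tilde h,& u_3'&=-\tilde h\bigl(\tfrac14Ku_2+\tfrac12K^2u\bigr).
\end{align*}
Hence $X=(u,\delta^{1/2}u_1,\delta u_2,\delta^{3/2}u_3)$ satisfies $|X'|\le C\delta^{-1/2}|X|$. Also $X(t_0)=(u(t_0),0,0,0)+O(\delta^{1/2})$. Gronwall's inequality gives $u=u(t_0)+O(\delta^{1/2})$ on $[t_0,t_1]$.

Fix $\delta$ so that $u>0$ on this interval. For a small neighborhood $\mathcal U$, the solutions of $P_{\tilde h}v=0$ with jet in $\mathcal U$ are then uniformly positive on $[t_0,t_1]$. For $t\ge t_1$ they are cubic polynomials with bounded coefficients.

\emph{Step 2: bending $v$.} For $z>0$ we have the superposition formula
$$\sqrt z=\frac5{32}\int_0^\infty\bigl[1-(1-z/s)_+^3\bigr]s^{-1/2}\,\ud s.$$
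For $R>2$, let $Y_R(z)$ be the same integral with the extra factor $\chi(s/R)$. Then $Y_R$ is positive and nondecreasing, it is constant for $z\ge2R$, and
$$Y_R''''=-\tfrac{15}{16}z^{-7/2}\chi(z/R)\le0.$$
On $(0,R]$, the difference $Y_R-\sqrt z$ is a cubic polynomial with coefficients $O(R^{-1/2})$.

For $\sigma>0$ put $L=t_1+3R\sigma$, $T=L-\sigma$, $z=(L-t)/\sigma$ and $\kappa=v(t_1)/Y_R(2R)$. For $t\ge t_1$ define
$$w=\kappa Y_R(z)+v(t)-v(t_1),\qquad \tilde v=\kappa\sqrt z+(1-\chi(z))\bigl(w-\kappa\sqrt z\bigr).$$
Then $\tilde v=v$ for $z\ge2R$, $\tilde v=w$ for $z\ge2$, and $\tilde v=\kappa\sqrt z$ for $z\le1$. Moreover $w''''\le0$, because $v$ is cubic.

On $1\le z\le2$, the $C^4$ norm of $w-\kappa\sqrt z$ in the variable $z$ is $O(\kappa R^{-1/2}+R\sigma)$. There $\sqrt z$ is strictly positive and its fourth derivative is strictly negative. Choose first $R$ large and then $\sigma$ small. Then $\tilde v>0$ and $\tilde v''''\le0$ on $[t_1,L)$, for all the solutions $v$ under consideration.
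\end{proof}

The next proposition is the main construction. Its point is that $\ell$ may be arbitrarily small.

\begin{prop}\label{prop:filling}
For every $\ell>0$ there are numbers $0<T<L$ and smooth functions $h,u$ on $[0,L)$, positive on $(0,L)$, such that:
\begin{enumerate}
\item near $t=0$, $h=\sin t$ and $u=E(\sin^2(t/2))$, where $E$ is analytic, $E(0)=0$ and $E'(0)=1$;
\item $P_hu\le0$ on $(0,L)$;
\item on $[T,L)$, $h$ equals a constant $h_\infty$ and $u=c\sqrt{L-t}$, where $c>0$ and $2\pi h_\infty<\ell(L-T)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the round sphere.} For $h=\sin t$, formula \eqref{eq:Ph} reads $P_h=(\Delta+\frac34)^2$. In the variable $\xi=\sin^2(t/2)$ we have $\Delta=\partial_\xi\,\xi(1-\xi)\partial_\xi$. Let
$$E(\xi)=\sum_{k\ge1}b_k\xi^k,\qquad b_1=1,\qquad b_{k+1}=\frac{(2k-1)^2}{4k(k+1)}\,b_k,$$
so that
\begin{equation}\label{eq:E}
4\xi(1-\xi)E''=E.
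\end{equation}
For $k\ge2$, consecutive terms of the sequence $k(k-1)b_k$ have ratio $1+\frac1{4k(k-1)}$. Thus $0<b_k\le Ck^{-2}$. It follows that $E$ is continuous on $[0,1]$ and positive on $(0,1]$.

By \eqref{eq:E}, the function $w:=(\Delta+\frac34)E$ equals $E+(1-2\xi)E'$, and
$$\xi(1-\xi)w'=\tfrac14(1-2\xi)E-\xi(1-\xi)E'.$$
Differentiating once more gives $\Delta w=-\frac34w$. Hence $P_hE=0$ on $0<t<\pi$.

Equation \eqref{eq:E} also shows that $E''=O((1-\xi)^{-1})$, $E'=O(|\log(1-\xi)|)$ and $E'''=O((1-\xi)^{-2})$ as $\xi\to1$. Therefore
\begin{equation}\label{eq:Elimit}
(1-\xi)^jE^{(j)}(\xi)\to0\quad\text{as }\xi\to1,\qquad j=1,2,3.
\end{equation}

\emph{Step 2: a horn.} Let $\eta>0$ be small, $m=1+\eta^2$ and $\kappa=m(m-1)$. For $h=r^m$ we have $K=-\kappa r^{-2}$. With $\mu=\gamma(\gamma+m-3)$, formula \eqref{eq:Ph} gives
$$P_hr^\gamma=\Bigl[\mu^2-\bigl(\tfrac32\kappa+2\eta^2\bigr)\mu+\tfrac9{16}\kappa^2-\tfrac12(3-m)\kappa\Bigr]r^{\gamma-4}.$$
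The bracket vanishes at two real values $\mu=\pm\eta+O(\eta^2)$. So there are four real exponents with $P_hr^{\gamma_i}=0$. Up to errors $O(\eta^2)$ they are
$$\gamma_1=-\frac\eta2,\qquad\gamma_2=\frac\eta2,\qquad\gamma_3=2-\frac\eta2,\qquad\gamma_4=2+\frac\eta2.$$

Put $h_\eta(r)=r^{1+\eta^2\chi(r)}$. This equals $r^m$ for $r\le1$ and $r$ for $r\ge2$. Let $v$ be the solution of $P_{h_\eta}v=0$ with $v=1$ for $r\ge2$. Then $v=1+O(\eta^2)$ in $C^3([1,2])$. On $(0,1]$ write $v=\sum_ic_ir^{\gamma_i}$. Applying $(r\partial_r)^j$ at $r=1$, we find
$$\sum_ic_i\gamma_i^j=\delta_{j0}+O(\eta^2),\qquad j=0,1,2,3.$$
The vector $(\frac12,\frac12,0,0)$ satisfies the same relations. By Lagrange interpolation, the inverse of this Vandermonde matrix is $O(\eta^{-1})$. Hence $(c_1,\dots,c_4)=(\frac12,\frac12,0,0)+O(\eta)$.

Fix $\eta$ so small that $v>0$ on $[1,2]$ and
\begin{equation}\label{eq:coeff}
c_1>0,\qquad c_2>|c_3|+|c_4|.
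\end{equation}
These are open conditions, and \eqref{eq:coeff} implies $\sum_ic_ir^{\gamma_i}>0$ on $(0,1]$.

\emph{Step 3: attaching the horn at the south pole.} For small $\ve>0$ let $r=(\pi-t)/\ve$, and define on $0\le t<\pi$
$$h=\chi(r-2)\,\ve h_\eta(r)+(1-\chi(r-2))\sin(\ve r).$$
Then $h=\sin t$ for $r\ge4$. Let $u$ be the solution of $P_hu=0$ which equals $E(\xi)$ for $r\ge4$.

As $\ve\to0$, we have $h/\ve\to h_\eta$ smoothly on $1\le r\le5$. Since $1-\xi=\sin^2(\ve r/2)$, \eqref{eq:Elimit} shows that the $3$-jet of $u$ in the variable $r$ at $r=5$ tends to $(E(1),0,0,0)$. Hence $u\to E(1)v$ in $C^3([1,5])$. Fix $\ve$ so small that $u>0$ for $r\ge1$, $t>0$, and that for $r\le1$ we have $u=\sum_ic_ir^{\gamma_i}$ with new coefficients which still satisfy \eqref{eq:coeff}. Then $u>0$ on $0<t<\pi$.

\emph{Step 4: leaving the horn.} Apply Lemma \ref{lem:exit} to the pair $(-\tau)^m$, $(-\tau)^{\gamma_1}$ at $\tau=-1$. It gives numbers $T_*<L_*$, a final constant value $h_*$ of the profile, and a neighborhood $\mathcal U$.

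For small $\rho>0$ put $r=-\rho\tau$, that is, $t=\pi+\ve\rho\tau$. Then $h=\ve\rho^m(-\tau)^m$ near $\tau=-1$. As $\rho\to0$, the $3$-jet of $u/(c_1\rho^{\gamma_1})$ at $\tau=-1$ tends to that of $(-\tau)^{\gamma_1}$, so it eventually lies in $\mathcal U$. We keep $h$ and $u$ for $\tau\le-1$ and continue them by Lemma \ref{lem:exit}. The resulting functions satisfy (1) and (2). They have the form required in (3), with
$$\frac{h_\infty}{L-T}=\frac{\ve\rho^mh_*}{\ve\rho(L_*-T_*)}=\frac{h_*}{L_*-T_*}\,\rho^{\eta^2}.$$
This tends to $0$ with $\rho$, so (3) holds for small $\rho$.
\end{proof}

\section{Raising the $Q$-curvature}\label{sec:raise}

We write $g_E$ for the Euclidean metric in the coordinates at hand. The next proposition provides an asymptotically flat metric $W^{-4}b$ on $\R^3$ with $Q>0$ everywhere.

\begin{prop}\label{prop:model}
There are a smooth metric $b$ on $\R^3$ with $b=g_E$ for $|y|\ge1$, a smooth function $W>0$, and constants $c,C_\alpha>0$ such that
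\begin{equation}\label{eq:model}
P_bW\le-c(1+|y|)^{-7},\qquad|\partial^\alpha(W-1)|\le C_\alpha(1+|y|)^{-1-|\alpha|}
\end{equation}
for all multi-indices $\alpha$.
\end{prop}

\begin{proof}
\emph{Step 1: Dehn filling.} The complement $N$ of the figure-eight knot in $\ms^3$ has a complete hyperbolic metric $g_N$ of finite volume \cite{Ri}. Its end is $(\R^2/\Gamma)\times(z_0,\infty)$ with the metric $z^{-2}(\ud x_1^2+\ud x_2^2+\ud z^2)$, where $\Gamma$ is a lattice. After a rotation, the meridian of the knot is a vector $(a,0)\in\Gamma$ with $a>0$. Let $(a_1,a_2)$, with $a_2\ne0$, complete it to a basis of $\Gamma$.

Apply Proposition \ref{prop:filling} with $\ell=a/z_0$, and normalize $u$ so that $u=\sqrt{L-t}$ on $[T,L)$. Dilating the coordinates $(x_1,x_2,z)$ does not change $a/z_0$, so we may assume $a=2\pi h_\infty$. Then $z_0<L-T$.

Let $\Sigma$ be the disc $\{t<L-z_0\}$ with the metric $\ud t^2+h^2\ud\theta^2$, $\theta\in\R/2\pi\mathbb Z$. Let $Z$ be the quotient of the Riemannian product $\Sigma\times\R$ by the isometry
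$$(t,\theta,x_2)\mapsto(t,\theta+a_1/h_\infty,x_2+a_2).$$
It is an open solid torus. Identify its collar $\{t>T\}$ with $\{z_0<z<L-T\}\subset N$ by $x_1=h_\infty\theta$ and $z=L-t$. This glues $Z$ to $N':=N\setminus\{z\ge L-T\}$. The meridian of the knot bounds a disc in $Z$, so the resulting manifold is $\ms^3$.

Choose a smooth $\psi>0$ on $N$ with $\psi=\sqrt z$ on the end. Define a metric $\bar g$ and a function $u_0$ on $\ms^3$ as follows: they are $\psi^4g_N$ and $\psi$ on $N'$, and they are the product metric and $u$ on $Z$. The two definitions agree on the collar. The function $u_0$ is smooth and nonnegative, and it vanishes exactly on the core circle $\{t=0\}$. We have $P_{\bar g}u_0\le0$ on $Z$. Since $Q_{g_N}=15/8$, \eqref{eq:conf} gives $P_{\bar g}u_0=-\frac{15}{16}\psi^{-7}<0$ on $N'$.

\emph{Step 2: strict inequality.} Near the core put $w=-\xi^2$, where $\xi=\sin^2(t/2)$. Then $P_hw=-4$ at $t=0$. Extend $-P_hw$ from a small neighborhood of $0$ to a positive smooth function $\nu$ on $[0,L)$, and continue $w$ by solving the linear equation $P_hw=-\nu$. Then cut $w$ off inside the collar, where $P_{\bar g}u_0<0$.

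For small $\ve_1>0$, the function $u_0+\ve_1w$ is still positive off the core, because $u_0=\xi+O(\xi^2)$ near the core. It satisfies $P_{\bar g}(u_0+\ve_1w)<0$ on all of $\ms^3$. Fix a point $p$ on the core, and add a small multiple of a smooth nonnegative function which vanishes only at $p$. We obtain $U\in C^\infty(\ms^3)$ with
$$P_{\bar g}U<0\ \text{ on }\ms^3,\qquad U>0\ \text{ on }\ms^3\setminus\{p\},\qquad U(p)=0.$$

\emph{Step 3: inversion.} Near $p$, the metric $\bar g$ is locally isometric to $\ms^2\times\R$, which is conformally flat. Replacing $(\bar g,U)$ by $(\phi^{-4}\bar g,U/\phi)$ for a suitable $\phi>0$, we may assume that $\bar g=g_E$ in coordinates $\{|x|<3\}$ centered at $p$. The function $|x|$ is biharmonic away from $0$. So for small $\ve_2>0$, the function $U_1=U+\ve_2\chi(|x|)|x|$ satisfies $P_{\bar g}U_1\le-c_0<0$ on $\ms^3\setminus\{p\}$.

Let $\varrho>0$ be smooth on $\ms^3\setminus\{p\}$ with $\varrho=|x|$ for $|x|\le1$, and put
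$$b=\varrho^{-4}\bar g,\qquad W=\frac{U_1}{\ve_2\varrho}.$$
Any two smooth embeddings of a closed ball in $\ms^3$ differ by a diffeomorphism of $\ms^3$ \cite{Pa}. Hence the inversion $y=x/|x|^2$ extends from $0<|x|\le1$ to a diffeomorphism $\ms^3\setminus\{p\}\to\R^3$. For $|y|\ge1$ we have $b=g_E$ and
$$W-1=\ve_2^{-1}|y|\,U(y/|y|^2).$$
The smooth function $U$ vanishes to second order at its minimum $p$, which gives the second estimate in \eqref{eq:model}. The first follows from $P_bW=\ve_2^{-1}\varrho^7P_{\bar g}U_1$.
\end{proof}

We fix $b$ and $W$ from now on. Note that $0<\inf W\le1\le\sup W<\infty$. This model removes isolated singularities of a conformal factor, at a bounded cost in the metric.

\begin{lemma}\label{lem:point}
There is an absolute constant $\Lambda_0$ with the following property. Let $g$ be a smooth metric near a point $p$. Let $u>0$ be continuous near $p$ and smooth away from $p$, and suppose that the function $P_gu$, defined away from $p$, extends smoothly across $p$. Put $F=-2u^7P_gu$, and let $f$ be continuous with $f(p)<F(p)$.

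Then there are an arbitrarily small compact neighborhood $D$ of $p$ and a smooth metric $g'$, equal to $u^{-4}g$ outside $D$, such that
$$Q_{g'}>f\quad\text{and}\quad\Lambda_0^{-1}u^{-4}g\le g'\le\Lambda_0u^{-4}g\qquad\text{on }D.$$
\end{lemma}

\begin{proof}
Choose a smooth $\psi>0$ with $\psi(p)=u(p)$ and $\ud\psi(p)=0$, and with Hessian at $p$ such that the Schouten tensor of $\psi^{-4}g$ vanishes at $p$. In dimension three, the full curvature tensor then vanishes at $p$. Replacing $(g,u)$ by $(\psi^{-4}g,u/\psi)$ changes neither the hypotheses nor the metric $u^{-4}g$. We may therefore assume that $u(p)=1$ and that $g=g_E+O(r^3)$ in normal coordinates $x$, where $r=|x|$.

Take $r_0$ so small that on $D=\{r\le2r_0\}$ we have $\frac12g_E\le g\le2g_E$, $|u-1|\le\frac12\inf W$ and $F>f$. For small $\sigma>0$, put $y=x/\sigma$ and
\begin{align*}
g_\sigma&=b_{ij}(y)\,\ud x^i\ud x^j+(1-\chi(|y|))(g-g_E),\\
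u_\sigma&=1+\chi(r/r_0)(W(y)-1)+(1-\chi(|y|))(u-1).
\end{align*}
These are smooth and equal $g$ and $u$ outside $D$. On $D$, the metric $g_\sigma$ is comparable to $g_E$ with an absolute constant, and $\frac12\inf W\le u_\sigma\le\sup W+1$. So $g'=u_\sigma^{-4}g_\sigma$ satisfies the required metric bounds. We estimate $Q_{g'}$ in three regions as $\sigma\to0$.

\emph{The region $r\le2\sigma$.} The function $u(\sigma y)-1$ tends to $0$ uniformly on $\frac12\le|y|\le3$. Its image under the Paneitz operator of $\sigma^{-2}g$ is $O(\sigma^4)$ in every $C^k$ norm. By interior elliptic estimates it tends to $0$ in $C^4$ on $1\le|y|\le2$. Thus $\sigma^{-2}g'\to W^{-4}b$ in $C^4$ on $|y|\le2$, and
$$Q_{g'}=\sigma^{-4}\bigl(Q_{W^{-4}b}+o(1)\bigr)\to+\infty$$
uniformly.

\emph{The region $2\sigma\le r\le r_0$.} Here $g_\sigma=g$ and $u_\sigma=u+W(x/\sigma)-1$. Since $g=g_E+O(r^3)$,
$$P_g-\Delta_{g_E}^2=\sum_{|\alpha|\le4}c_\alpha\partial^\alpha,\qquad|c_\alpha|\le Cr^{|\alpha|-1}.$$
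Together with \eqref{eq:model}, this gives
$$P_gu_\sigma\le P_gu-c\sigma^3r^{-7}+C\sigma r^{-2}.$$
Now $\sigma r^{-2}=\sigma^{1/7}(\sigma^3r^{-7})^{2/7}\le\sigma^{1/7}(1+\sigma^3r^{-7})$. Hence, for small $\sigma$,
$$P_gu_\sigma\le P_gu-\tfrac c2\sigma^3r^{-7}+C\sigma^{1/7}.$$
If $r\le\sigma^{1/2}$, then $\sigma^3r^{-7}\ge\sigma^{-1/2}$, and $Q_{g'}=-2u_\sigma^7P_gu_\sigma\to+\infty$ uniformly. If $r\ge\sigma^{1/2}$, then $u_\sigma=u+O(\sigma^{1/2})$, and $Q_{g'}\ge F-C\sigma^{1/7}$.

\emph{The region $r_0\le r\le2r_0$.} Here $g_\sigma=g$ and $u_\sigma\to u$ smoothly, so $Q_{g'}\to F$.

In all three regions, $Q_{g'}>f$ for small $\sigma$.
\end{proof}

\section{Lowering the $Q$-curvature}\label{sec:lower}

A rapid oscillation of the conformal structure adds a nonnegative potential to the Paneitz operator. We need this fact with parameters.

\begin{lemma}\label{lem:corrugation}
Let $U$ be a coordinate ball, let $U'\subset U$ be compact, and let $\mathcal B$ be a compact metric space. Let $g_\omega$ be metrics on $M$ and $a_\omega$ functions supported in $U'$, both depending continuously on $\omega\in\mathcal B$ in the $C^\infty$ topology.

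For every $\delta>0$ there are metrics $g'_\omega$, continuous in $\omega$ in the $C^\infty$ topology, such that $g'_\omega$ is $\delta$-close to $g_\omega$, equals $g_\omega$ outside $U'$, has the same volume measure as $g_\omega$, and satisfies
$$\Bigl|\int_M\varphi\,\bigl(P_{g'_\omega}-P_{g_\omega}-a_\omega^2\bigr)u\,\ud\mu_{g_\omega}\Bigr|\le\delta\,\|u\|_{H^2(U)}\|\varphi\|_{H^2(U)}.$$
\end{lemma}

\begin{proof}
We drop $\omega$ from the notation. All estimates are uniform in $\omega$, by compactness. The Gram--Schmidt process gives an orthonormal coframe $\vartheta^1,\vartheta^2,\vartheta^3$ on $U$ with $\vartheta^3=\ud x^3/|\ud x^3|_g$. For large $\lambda$, set
$$g'=e^{2s}(\vartheta^1)^2+e^{-2s}(\vartheta^2)^2+(\vartheta^3)^2,\qquad s=\frac{a\cos(\lambda x^3)}{\lambda^2|\ud x^3|_g^2}.$$
The volume measure is unchanged, and $g'-g=O(\lambda^{-1})$ in $C^1$.

Put $H=(\vartheta^1)^2-(\vartheta^2)^2$. Then $g'-g=2sH+O(\lambda^{-2})$ in $C^2$. The tensor $H$ is trace free, and $H(\nabla x^3,\cdot)=0$. So in the linearization of the Ricci tensor, only the term $-\frac12\Delta(2sH)$ contributes at order one. This gives
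$$J_{g'}=J_g+O(\lambda^{-1}),\qquad A_{g'}=A_g+a\cos(\lambda x^3)H+O(\lambda^{-1})$$
uniformly.

Insert these expansions in \eqref{eq:form} and use $|H|^2=2$. Up to an error $O(\lambda^{-1})\|u\|_{H^2(U)}\|\varphi\|_{H^2(U)}$, the integral to be estimated equals
$$\int_U\Bigl(a\cos(\lambda x^3)\bigl[2\langle A_g,H\rangle u\varphi-4H(\nabla u,\nabla\varphi)\bigr]+a^2\cos(2\lambda x^3)\,u\varphi\Bigr)\ud\mu_g.$$
One integration by parts in $x^3$ shows that this is also $O(\lambda^{-1})\|u\|_{H^2(U)}\|\varphi\|_{H^2(U)}$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $(M,g)$ be a smooth Riemannian three-manifold, and let $f\in C^\infty(M)$ satisfy $f<Q_g$. For every $\ve>0$ there is a smooth metric $\tilde g$ which is $\ve$-close to $g$ on $M$ and has $Q_{\tilde g}=f$.
\end{prop}

\begin{proof}
Take $G$, $S$ and $\mathcal B$ as in Lemma \ref{lem:parametrix}. For $\omega\in\mathcal B$ put
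$$u_\omega=1+G\omega,\qquad V_\omega=u_\omega^{-1}\bigl(\tfrac12Q_g-S\omega-\tfrac12fu_\omega^{-7}\bigr).$$
Since $V_0=\frac12(Q_g-f)>0$, we can choose the numbers $\beta_k$ so that, for all $\omega\in\mathcal B$, the function $u_\omega$ is as close to $1$ as we wish and $V_\omega>0$. The map $\omega\mapsto V_\omega\in C^0(M)$ is continuous. As $P_gu_\omega=-\frac12Q_g+\omega+S\omega$, we have
\begin{equation}\label{eq:approx}
P_gu_\omega+V_\omega u_\omega+\tfrac12fu_\omega^{-7}=\omega.
\end{equation}

We now realize the potential $V_\omega$ approximately by a change of metric. Put $g_{0,\omega}=g$. Given $g_{k-1,\omega}$, let $a_{k,\omega}$ be a mollification of $\sqrt{\varphi_kV_\omega}$ in the chart $U_k$, at a scale independent of $\omega$. It depends continuously on $\omega$ in $C^\infty$. By compactness of $\mathcal B$, we can make $a_{k,\omega}^2-\varphi_kV_\omega$ as small as we wish, uniformly in $\omega$. Let $g_{k,\omega}$ be the metric which Lemma \ref{lem:corrugation} produces from $g_{k-1,\omega}$ and $a_{k,\omega}$.

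All these metrics have the volume measure of $g$, and the functions $u_\omega$ are bounded in $H^2(U_k)$. Thus the distribution
$$d_{k,\omega}:=\bigl(P_{g_{k,\omega}}-P_{g_{k-1,\omega}}-\varphi_kV_\omega\bigr)u_\omega,$$
which is supported in $U_k$, can be made arbitrarily small in $H^{-2}$, uniformly in $\omega$. Only finitely many $U_j$ meet $U_k$, so we can arrange that
\begin{equation}\label{eq:small}
\|d_{k,\omega}\|_j\le2^{-k}\beta_j\qquad\text{for all }j\text{ and all }\omega\in\mathcal B.
\end{equation}

On each compact set, the sequence $g_{k,\omega}$ is eventually constant. Its limit $g_\omega$ is a smooth metric which depends continuously on $\omega$ in the $C^\infty_{\loc}$ topology. Taking the errors $\delta$ in Lemma \ref{lem:corrugation} to have small sum, we make $u_\omega^{-4}g_\omega$ $\ve$-close to $g$ for every $\omega$.

Define
$$\mathcal T(\omega):=-\sum_kd_{k,\omega}=-\bigl(P_{g_\omega}-P_g-V_\omega\bigr)u_\omega.$$
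By \eqref{eq:small}, $\mathcal T$ maps $\mathcal B$ into itself. Suppose $\omega_i\to\omega$ in $\mathcal B$. Then $g_{\omega_i}\to g_\omega$ smoothly and $V_{\omega_i}\to V_\omega$ uniformly on compact sets, while $u_{\omega_i}\to u_\omega$ weakly in $H^2_{\loc}$. Hence $\mathcal T$ is continuous.

By the Schauder--Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. Let $\omega=\mathcal T(\omega)$. Then \eqref{eq:approx} becomes
$$P_{g_\omega}u_\omega+\tfrac12fu_\omega^{-7}=0.$$
The function $u_\omega$ is positive and continuous, so it is smooth by elliptic regularity. By \eqref{eq:conf}, the metric $\tilde g=u_\omega^{-4}g_\omega$ has $Q_{\tilde g}=f$.
\end{proof}

\section{Proof and further discussion}\label{sec:proof}

We fix $\Lambda:=4\Lambda_0$, where $\Lambda_0\ge1$ is the constant of Lemma \ref{lem:point}. We may assume $\ve<1$.

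\medskip
\noindent{\bf Proof of Theorem \ref{thm:relative}.}
The closed set $\{Q_g\le f\}$ lies in $\Omega$. So there is a smooth function $\zeta\ge0$ with $\supp\zeta\subset\Omega$ and $Q_g+2\zeta>f$ on $M$. Apply Lemma \ref{lem:parametrix}, with $\mathcal O$ the complement of $(M\setminus\Omega)\times\supp\zeta$. Choose $\mathcal B$ so that, for every $\omega\in\mathcal B$, the function $u=1+G\omega$ is positive, $u^{-4}g$ is $\ve$-close to $g$, and
$$F:=u^7\bigl(Q_g+2\zeta-2S\omega\bigr)>f\qquad\text{on }M.$$

In dimension three, $H^2_{\loc}$ embeds in $C^{0,1/2}_{\loc}$. Hence Riemann sums for $\varphi_k\zeta$, regarded as finite combinations of Dirac masses at points of $\supp(\varphi_k\zeta)$, converge to $\varphi_k\zeta$ in $H^{-2}$. We choose one for each $k$, with sufficiently small error, and add them. This gives a locally finite sum
$$\nu=\sum_ic_i\delta_{p_i},\qquad p_i\in\supp\zeta,\qquad\text{with }\omega:=\nu-\zeta\in\mathcal B.$$

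For this $\omega$, the function $u=1+G\omega$ is continuous, equals $1$ on $M\setminus\Omega$, and satisfies
$$P_gu=-\tfrac12(Q_g+2\zeta)+S\omega+\nu.$$
Thus $u$ is smooth away from the points $p_i$, and there $Q_{u^{-4}g}=F>f$. Moreover, $u$ satisfies the hypotheses of Lemma \ref{lem:point} at each $p_i$.

Choose a locally finite family of disjoint closed geodesic balls in $\Omega$, centered at the $p_i$, whose radii have sum less than $\ve$. Apply Lemma \ref{lem:point} inside each of them. The resulting smooth metric $\tilde g$ equals $u^{-4}g$ outside the balls. It satisfies $Q_{\tilde g}>f$ and
\begin{equation}\label{eq:bilip}
(2\Lambda_0)^{-1}g\le\tilde g\le2\Lambda_0g
\end{equation}
on $M$, so it has all the required properties. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:island}.}
In the coordinates of $B$, let $s=1-|x|^2$. Put $\phi=e^{-1/s}$ on $B$ and $\phi=0$ elsewhere. Then $v=1-\phi$ is smooth and positive on $M$. As $s\to0^+$,
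$$P_g\phi=\bigl(|\nabla s|_g^4+O(s)\bigr)s^{-8}\phi.$$
By \eqref{eq:conf},
$$Q_{v^{-4}g}-Q_g=2v^7P_g\phi+(v^7-1)Q_g.$$
The last term is $O(\phi)$. Hence the right side is positive on $\{r_1\le|x|<1\}$ for some $r_1<1$.

Apply Theorem \ref{thm:relative} on the manifold $B$, to the metric $v^{-4}g$, with $f=Q_g$ and $\Omega=\{|x|<r_1\}$. The new metric has $Q$-curvature greater than $Q_g$ on $B$. It equals $v^{-4}g$ near $\partial B$, so it extends smoothly by $g$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:exact}.}
Theorem \ref{thm:relative}, with $\Omega=M$, gives an $(\ve/3)$-approximation $g_1$ of $g$ which satisfies $Q_{g_1}>f$ and \eqref{eq:bilip}. Proposition \ref{prop:lower} gives a metric $\tilde g$ which is $(\ve/3)$-close to $g_1$ and has $Q_{\tilde g}=f$. It is an $\ve$-approximation of $g$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
Let $\tilde g$ be an $\ve$-approximation of $g$. It is complete because $\tilde g\ge\Lambda^{-1}g$.

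A given path meets only finitely many of the exceptional balls. Follow it until it first meets one of them, replace the part up to its last point in that ball by two radial segments, and continue in the same way. The new path uses each ball at most once. Applying this to almost minimizing paths for $g$ and for $\tilde g$, we obtain
$$d_{\tilde g}\le(1+\ve)d_g+2\Lambda\ve,\qquad d_g\le(1+\ve)d_{\tilde g}+2\ve.$$
The first claim now follows from Theorem \ref{thm:exact} with $\ve=1/j$. The second follows because every manifold carries a complete metric. \qed

\bigskip
These results cannot be improved to $C^2$ approximation, by the local rigidity theorem of Lin and Yuan \cite{LY}. Their theorem on $T^4$ shows that Theorem \ref{thm:island} is false in dimension four. Our argument uses dimension three both in the Dehn filling and in the embedding $H^2\subset C^0$. It says nothing about dimensions $n\ge5$, and it does not give the best value of $\Lambda$.

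Finally, the relative form of Theorem \ref{thm:relative} shows that there is no obstruction to filling in boundary data with positive $Q$-curvature. Extend a given metric arbitrarily to the interior, and take $\Omega$ to be the complement of a thin closed collar. This proves the following statement.

\begin{theorem}
Let $X$ be a compact three-manifold with boundary, and let $g$ be a smooth metric with $Q_g>0$ defined on a neighborhood of $\partial X$. Then $X$ carries a smooth metric of positive $Q$-curvature which agrees with $g$ near $\partial X$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{ALL} R. Avalos, P. Laurain and J. Lira, \emph{A positive energy theorem for fourth-order gravity}, Calc. Var. Partial Differential Equations \textbf{61} (2022), Paper No. 48.

\bibitem{ALM} R. Avalos, P. Laurain and N. Marque, \emph{Rigidity theorems for asymptotically Euclidean $Q$-singular spaces}, arXiv:2204.03607.

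\bibitem{BH} S. Bleiler and C. Hodgson, \emph{Spherical space forms and Dehn filling}, Topology \textbf{35} (1996), 809--833.

\bibitem{Br} R. Brooks, \emph{A construction of metrics of negative Ricci curvature}, J. Differential Geom. \textbf{29} (1989), 85--94.

\bibitem{Bu} G. A. Burnett, \emph{The high-frequency limit in general relativity}, J. Math. Phys. \textbf{30} (1989), 90--96.

\bibitem{CLY} J. S. Case, Y.-J. Lin and W. Yuan, \emph{Conformally variational Riemannian invariants}, Trans. Amer. Math. Soc. \textbf{371} (2019), 8217--8254.

\bibitem{GY} L. Z. Gao and S.-T. Yau, \emph{The existence of negatively Ricci curved metrics on three manifolds}, Invent. Math. \textbf{85} (1986), 637--652.

\bibitem{HY1} F. Hang and P. C. Yang, \emph{The Sobolev inequality for Paneitz operator on three manifolds}, Calc. Var. Partial Differential Equations \textbf{21} (2004), 57--83.

\bibitem{HY2} F. Hang and P. C. Yang, \emph{$Q$ curvature on a class of 3-manifolds}, Comm. Pure Appl. Math. \textbf{69} (2016), 734--744.

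\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, Berlin, 1985.

\bibitem{LY} Y.-J. Lin and W. Yuan, \emph{Deformations of $Q$-curvature I}, Calc. Var. Partial Differential Equations \textbf{55} (2016), Paper No. 101.

\bibitem{Lo1} J. Lohkamp, \emph{Metrics of negative Ricci curvature}, Ann. of Math. \textbf{140} (1994), 655--683.

\bibitem{Lo2} J. Lohkamp, \emph{Curvature $h$-principles}, Ann. of Math. \textbf{142} (1995), 457--498.

\bibitem{Lo3} J. Lohkamp, \emph{Scalar curvature and hammocks}, Math. Ann. \textbf{313} (1999), 385--407.

\bibitem{Na} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem{Pa} R. S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. \textbf{11} (1960), 274--277.

\bibitem{Ri} R. Riley, \emph{A quadratic parabolic group}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 281--288.

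\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

\end{thebibliography}
\end{document}
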